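\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\vac}{\mathbf{1}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fso}{\mathfrak{so}}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\fsl}{\mathfrak{sl}}

\begin{document}

\title[Involutions of trace $-24$ and holomorphic VOAs]{Involutions of trace $-24$ and uniqueness of holomorphic vertex operator algebras of central charge 24}
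\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Kawasetsu, Lam and Lin that each of thirteen Lie algebras in Schellekens' list is the weight one space of only one strongly regular holomorphic vertex operator algebra of central charge $24$. An inner $\Z_2$-orbifold of such an algebra carries an involution of trace $-24$ on its weight one space. This trace forces the orbifold to be a Niemeier lattice vertex operator algebra and the involution to be a lift of the $(-1)$-isometry.
\end{abstract}
\subjclass[2020]{17B69}
\keywords{Vertex operator algebra, orbifold construction, Niemeier lattice, Chevalley involution}
\maketitle

\section{Introduction}

Schellekens \cite{Sch} found that the weight one space of a holomorphic vertex operator algebra (VOA) of central charge $24$ is one of $71$ Lie algebras (see also \cite{EMS}). Since a Niemeier lattice can be recovered from its root system, his list suggested the following.

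\begin{conjecture}\label{conj}
Two strongly regular holomorphic VOAs of central charge $24$ with isomorphic weight one Lie algebras are isomorphic.
\end{conjecture}

For non-zero weight one spaces, the conjecture was established in a series of papers, of which \cite{LS20} is the last. Thirteen of the cases are due to Kawasetsu, Lam and Lin, and our purpose is to give a simpler proof of their result.

\begin{theorem}[\cite{KLL}]\label{main}
Let $V$ and $V'$ be strongly regular holomorphic VOAs of central charge $24$ such that $V_1$ and $V'_1$ have the same type, which is one of
\begin{align*}
&A_{1,4}^{12},\quad B_{2,2}^6,\quad B_{3,2}^4,\quad B_{4,2}^3,\quad B_{6,2}^2,\quad B_{12,2},\quad
D_{4,2}^2B_{2,1}^4,\quad D_{8,2}B_{4,1}^2,\\
&A_{3,2}^4A_{1,1}^4,\quad D_{5,2}^2A_{3,1}^2,\quad D_{9,2}A_{7,1},\quad
C_{4,1}^4,\quad D_{6,2}B_{3,1}^2C_{4,1}.
\end{align*}
Then $V\cong V'$.
\end{theorem}

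The proof in \cite{KLL} uses the reverse orbifold method of Lam and Shimakura \cite{LS19}. One forms the orbifold $W$ of $V$ by an inner involution $\sigma_h$, and identifies $W$ together with the involution $a$ that leads back to $V$. In \cite{KLL}, the twisted module is estimated through the irreducible modules of the affine subVOA. The order of $\sigma_h$ is obtained from results on commutants, with separate computations for two of the types. Both $W$ and $a$ are then determined case by case from the classification of involutions of simple Lie algebras.

Later proofs treat all non-zero weight one spaces together. They proceed either through the generalised deep holes of the Leech lattice VOA \cite{ELMS,MS,LM}, or through H\"ohn's description by simple current extensions and the automorphism groups of the subVOAs involved \cite{Ho,BLS}. They prove much more than Theorem \ref{main}, but they need that structure theory even for these thirteen cases.

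We keep the strategy of \cite{KLL,LS19} and, for ten of the types, the element $h$ chosen in \cite{KLL}. The verifications are replaced by two short arguments that do not depend on the type of $V_1$.

The first step is to compare the two realizations $V^{(h)}$ and $V^{(-h)}$ of the same twisted module $T$. This shows that $T$ has no weights below $1$, and hence that $\sigma_h\neq1$. It also gives the non-zero eigenvalues of $h$ on $T_1$ (Lemma \ref{twisted}). The Killing form identity of Dong and Mason then says that $a$ has trace $-24$ on $W_1$ (Lemma \ref{trace}).

The second step is to observe that this trace is extremal. An involution of a semisimple Lie algebra has trace at least minus the rank, and $W_1$ has rank at most $24$. So $W_1$ has rank $24$ and $a$ is $-1$ on a Cartan subalgebra. This identifies $W$ and $a$ at the same time (Theorem \ref{recognition}).

Besides classical Lie theory and Niemeier's list, we use only the general results stated in Section 2, on which the earlier proofs also rest. We need no representation theory of affine VOAs, no orbifold dimension formula and no computer calculation. The only case distinctions are the two choices of $h$ in Lemma \ref{choice} and the four rows of Table \ref{pairs}.

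Several ingredients have earlier sources. The symmetry used in the first step is the elliptic transformation law of the character of $V$ (cf.\ \cite{Sch,KM}), read off on coefficients. The value of $\dim W_1$ in Lemma \ref{trace} is a special case of Montague's formula \cite{Mo1,LS16}, which is how it is obtained in \cite{KLL}. The trace inequality is classical and goes back to \'E.~Cartan (cf.\ \cite{KR}). The conjugacy of the lifts of $-1$ is \cite[Theorem D.6]{DGH}. For $V_1=0$, the idea of passing through an orbifold with a $24$-dimensional weight one space to the Leech lattice VOA appears in \cite[Section 5]{Mo2}.

Section 2 collects the results that we quote. Section 3 characterizes the lifts of the $(-1)$-isometries by their trace. In Section 4, we compute the trace of $a$ and prove Theorem \ref{main}.

\section{Preliminaries}

\subsection{Basic facts about VOAs}
A VOA is \emph{strongly regular} if it is rational, $C_2$-cofinite, self-dual and of CFT-type. A rational VOA is \emph{holomorphic} if it is its own only irreducible module. Throughout this section, $V$ is strongly regular and holomorphic of central charge $24$.

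The space $V_1$ is a Lie algebra under $[x,y]=x_{(0)}y$, with the invariant form defined by $x_{(1)}y=\la x|y\ra\vac$. A simple ideal has type $X_{n,k}$ if its root system is $X_n$ and $\la\cdot|\cdot\ra$ restricts to $k$ times the normalized Killing form, for which long roots have norm $2$.

\begin{proposition}[{\cite[Theorem 3 and Corollary 2.3]{DM1}}]\label{DM}
\leavevmode
\begin{enumerate}
\item If $V_1$ is not abelian, then it is semisimple of rank at most $24$. If its rank is $24$, then $V$ is isomorphic to the lattice VOA $V_N$ of a Niemeier lattice $N$.
\item For all $x\in V_1$,
\[
\Tr_{V_1}x_{(0)}^2=\frac{\la x|x\ra}{12}\,(\dim V_1-24).
\]
\end{enumerate}
\end{proposition}

\subsection{Orbifold construction associated with inner automorphisms}
For each automorphism $g$ of $V$ of finite order, there is exactly one irreducible $g$-twisted $V$-module $V^{\mathrm T}(g)$ up to isomorphism \cite[Theorem 10.3]{DLM}. For $g=1$ it is $V$ itself.

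Let $h\in V_1$ be such that $h_{(0)}$ is semisimple on $V$ with eigenvalues in $\frac12\Z$, and put $\sigma_h=\exp(-2\pi\sqrt{-1}h_{(0)})$. Li's $\Delta$-operator defines an irreducible $\sigma_h$-twisted module $V^{(h)}$ whose underlying vector space is $V$ (\cite[Proposition 5.4]{Li}; see also \cite[Section 3.1]{LS16}). On $V^{(h)}$, the weight operator and the zero mode of $x\in V_1$ are
\begin{equation}\label{shift}
L(0)+h_{(0)}+\tfrac12\la h|h\ra\qquad\text{and}\qquad x_{(0)}+\la h|x\ra,
\end{equation}
respectively.

Let $g$ be an automorphism of order $2$. We say that $(V,g)$ satisfies the \emph{orbifold condition} if all weights of $V^{\mathrm T}(g)$ lie in $\frac12\Z_{>0}$. We write $V^{\mathrm T}(g)_\Z$ for the part of integral weight.

\begin{proposition}[{\cite[Section 5]{EMS}}]\label{orbifold}
If $(V,g)$ satisfies the orbifold condition, then
\[
\tilde V(g)=V^g\oplus V^{\mathrm T}(g)_\Z
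\]
is a strongly regular holomorphic VOA of central charge $24$, and it is a $\Z_2$-graded simple current extension of $V^g$.
\end{proposition}

The VOA structure of a simple current extension is unique \cite[Proposition 5.3]{DM2}. Hence $\tilde V(g)$ depends, up to isomorphism, only on the isomorphism class of the pair $(V,g)$.

\subsection{Reverse orbifold construction}
The grading of $\tilde V(g)$ defines an involution $a$, which is $1$ on $V^g$ and $-1$ on $V^{\mathrm T}(g)_\Z$.

\begin{proposition}[{\cite{EMS}, \cite[Section 4]{LS19}}]\label{reverse}
Suppose that $(V,g)$ satisfies the orbifold condition, and put $W=\tilde V(g)$. Then $(W,a)$ satisfies the orbifold condition, and $\tilde W(a)\cong V$.
\end{proposition}

Finally, we fix notation for lattice VOAs \cite{FLM}. For each isometry class of Niemeier lattices we fix a representative $N$ and its VOA
\[
V_N=\bigoplus_{\alpha\in N}M(1)\otimes e^\alpha .
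\]
The space $\fh=\C\otimes_\Z N$ is a Cartan subalgebra of $(V_N)_1$. We denote by $\theta$ the standard involution of $V_N$, which is $-1$ on $\fh$ and sends $e^\alpha$ to $e^{-\alpha}$. The VOAs $\tilde V_N(\theta)$ are those constructed in \cite{FLM,DGM}.

\section{Uniqueness of involutions of trace $-24$}

\subsection{Automorphisms of Lie algebras}
We include the proof of the following classical fact.

\begin{lemma}\label{cartan}
Let $a$ be an involution of a complex semisimple Lie algebra $\ff$. Then $\ff$ has a toral subalgebra $\fa$ such that $a|_\fa=-1$ and $\dim\fa\geq-\Tr_\ff a$.
\end{lemma}

\begin{proof}
Having finite order, $a$ lies in a maximal compact subgroup of $\Aut(\ff)$, and so it preserves a compact real form $\fu$. Let $\fa_0$ be a maximal abelian subspace of the $(-1)$-eigenspace of $a$ in $\fu$. Its complexification $\fa$ is toral. Let $\ff=\bigoplus_\lambda\ff_\lambda$ be the weight space decomposition with respect to $\fa$.

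Since $a$ maps $\ff_\lambda$ to $\ff_{-\lambda}$, only $\ff_0$ contributes to the trace of $a$. Now $\ff_0$ is the complexification of the centralizer of $\fa_0$ in $\fu$. By the maximality of $\fa_0$, the $(-1)$-eigenspace of $a$ in $\ff_0$ is therefore $\fa$. Thus $\Tr_\ff a=\Tr_{\ff_0}a\geq-\dim\fa$.
\end{proof}

\subsection{Automorphisms of Niemeier lattice VOAs}

\begin{theorem}\label{recognition}
Let $W$ be a strongly regular holomorphic VOA of central charge $24$ with $W_1$ non-abelian. Let $a$ be an involution of $W$ with $\Tr_{W_1}a=-24$. Then $(W,a)\cong(V_N,\theta)$ for some Niemeier lattice $N$ with roots.
\end{theorem}

\begin{proof}
By Proposition \ref{DM}(1), $W_1$ is semisimple of rank at most $24$. By Lemma \ref{cartan}, $a$ is $-1$ on a toral subalgebra $\fa$ of dimension at least $24$. So the rank is $24$ and $\fa$ is a Cartan subalgebra. By Proposition \ref{DM}(1) again, we may assume that $W=V_N$, where $N$ has roots. Cartan subalgebras of $W_1$ are conjugate under the group generated by the automorphisms $\exp(x_{(0)})$ of $W$, $x\in W_1$. So we may also assume that $\fa=\fh$.

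Now $a\theta$ fixes $\fh$ pointwise, and hence commutes with all modes of $\fh$. The spaces $M(1)\otimes e^\alpha$ are irreducible and pairwise non-isomorphic under these modes, so $a\theta$ acts on each of them by a scalar $\chi(\alpha)$. Since $a\theta$ is an automorphism, $\chi:N\to\C^\times$ is a character. Choose $u\in\fh$ with $\chi(\alpha)=\exp(2\la u|\alpha\ra)$ for all $\alpha\in N$. As $\theta u=-u$, we obtain
\[
a=\exp(2u_{(0)})\,\theta=\exp(u_{(0)})\,\theta\,\exp(-u_{(0)}).\qedhere
\]
\end{proof}

\begin{lemma}\label{lattice}
Let $N$ and $N'$ be Niemeier lattices with roots. If the Lie algebras $(V_N)_1^\theta$ and $(V_{N'})_1^\theta$ are isomorphic and their dimension is not $360$, then $N\cong N'$.
\end{lemma}

\begin{proof}
We use Niemeier's list \cite[Chapter 16, Table 16.1]{CS}. All components of the root system of $N$ have the same Coxeter number $\kappa$, and there are $24\kappa$ roots. The vectors $e^\alpha+e^{-\alpha}$, one for each positive root $\alpha$, form a basis of $(V_N)_1^\theta$. So this Lie algebra has dimension $12\kappa$. Hence $N$ and $N'$ have the same Coxeter number, and it is not $30$.

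The only other Coxeter numbers shared by two Niemeier lattices are $6$, $10$, $12$ and $18$. On each simple ideal of $(V_N)_1$, $\theta$ is a Chevalley involution. Its fixed subalgebra is $\fso_{n+1}$ for $A_n$, $\fso_n\oplus\fso_n$ for $D_n$, $\fsp_8$ for $E_6$ and $\fsl_8$ for $E_7$ \cite[Chapter X]{He}. This gives Table \ref{pairs}, and in each row the two fixed subalgebras are not isomorphic.
\end{proof}

\begin{table}[ht]
\caption{Niemeier lattices with a common Coxeter number $\kappa\neq30$.}\label{pairs}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c||c|c||c|c|}
\hline
$\kappa$ & Root system & $(V_N)_1^\theta$ & Root system & $(V_N)_1^\theta$\\ \hline
$6$ & $A_5^4D_4$ & $A_3^4A_1^4$ & $D_4^6$ & $A_1^{24}$\\
$10$ & $A_9^2D_6$ & $D_5^2A_3^2$ & $D_6^4$ & $A_3^8$\\
$12$ & $A_{11}D_7E_6$ & $D_6B_3^2C_4$ & $E_6^4$ & $C_4^4$\\
$18$ & $A_{17}E_7$ & $D_9A_7$ & $D_{10}E_7^2$ & $D_5^2A_7^2$\\ \hline
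\end{tabular}
\end{table}

\section{Uniqueness of holomorphic VOAs of central charge 24}

In this section, $V$ is a strongly regular holomorphic VOA of central charge $24$. We consider elements $h\in V_1$ with the following properties:
\begin{enumerate}
\item[(i)] $h_{(0)}$ is semisimple on $V$, with eigenvalues in $\frac12\Z$;
\item[(ii)] the eigenvalues of $h_{(0)}$ on $V_1$ lie in $\{0,\pm1\}$;
\item[(iii)] $\la h|h\ra=2$.
\end{enumerate}

\subsection{Conformal weights of the twisted module}

\begin{lemma}\label{twisted}
Let $h$ satisfy {\rm(i)--(iii)}, and put $T=V^{\mathrm T}(\sigma_h)$. Then all weights of $T$ lie in $1+\frac12\Z_{\geq0}$, the order of $\sigma_h$ is $2$, and
\begin{equation}\label{eight}
\Tr_{T_1}h_{(0)}^2=\Tr_{V_1}h_{(0)}^2+8.
\end{equation}
\end{lemma}

\begin{proof}
By (i), $\sigma_h=\sigma_{-h}$. The uniqueness of the twisted module, which holds whether or not $\sigma_h$ is trivial, gives $V^{(h)}\cong T\cong V^{(-h)}$.

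Let $d(n,m)$ be the multiplicity of the eigenvalue $m$ of $h_{(0)}$ on $V_n$, and let $t(w,k)$ be that of the eigenvalue $k$ on $T_w$. Take $\varepsilon=\pm1$. By \eqref{shift} and (iii), a vector of weight $n$ and eigenvalue $m$ in $V$ has weight $n+\varepsilon m+1$ and eigenvalue $m+2\varepsilon$ in $V^{(\varepsilon h)}$. So the weights of $T$ lie in $\frac12\Z$, and
\[
t(w,k)=d(w+1-\varepsilon k,\;k-2\varepsilon)
\]
for both signs $\varepsilon$. Choosing $\varepsilon$ so that $\varepsilon k=|k|$, we get
\begin{equation}\label{flow}
t(w,k)=d\bigl(w+1-|k|,\;\varepsilon(|k|-2)\bigr).
\end{equation}

Suppose that $w\leq1$ and $t(w,k)\neq0$. Then $n=w+1-|k|$ is $0$, $1$ or $2$.
\begin{itemize}
\item If $n=0$, then $|k|=2$ because $V_0=\C\vac$. Hence $w=1$.
\item If $n=1$, then $|k|\geq1$ by (ii). As $|k|=w\leq1$, we have $|k|=w=1$.
\item If $n=2$, then $w=1+|k|$. Hence $k=0$ and $w=1$.
\end{itemize}
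Thus $T$ has no weights below $1$. In particular $T\not\cong V$, so $\sigma_h\neq1$, and $\sigma_h$ has order $2$.

We have also shown that the eigenvalues of $h_{(0)}$ on $T_1$ lie in $\{0,\pm1,\pm2\}$. By \eqref{flow}, $t(1,\pm2)=d(0,0)=1$ and $t(1,\pm1)=d(1,\mp1)$. Therefore
\[
\Tr_{T_1}h_{(0)}^2=8+d(1,1)+d(1,-1),
\]
which is \eqref{eight} by (ii).
\end{proof}

\subsection{Orbifold construction of holomorphic VOAs}

\begin{theorem}\label{criterion}
If $V_1$ contains an element $h$ satisfying {\rm(i)--(iii)}, then there is a Niemeier lattice $N$ with roots such that $V\cong\tilde V_N(\theta)$ and $V_1\cong(V_N)_1^\theta$.
\end{theorem}

By Lemma \ref{twisted}, the pair $(V,\sigma_h)$ satisfies the orbifold condition. Let $W=\tilde V(\sigma_h)$ be the VOA of Proposition \ref{orbifold}, and let $a$ be the involution of $W$ from Proposition \ref{reverse}. By (ii), $\sigma_h$ is trivial on $V_1$. Hence $W_1=V_1\oplus T_1$, and $a$ is $1$ on $V_1$ and $-1$ on $T_1$.

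\begin{lemma}\label{trace}
The Lie algebra $W_1$ is non-abelian, and $\Tr_{W_1}a=-24$.
\end{lemma}

\begin{proof}
The vector $h$ lies in the common subVOA $V^{\sigma_h}$ of $V$ and $W$, so it has norm $2$ in both. Proposition \ref{DM}(2), applied to $V$ and to $W$, gives
\[
6\Tr_{V_1}h_{(0)}^2=\dim V_1-24,\qquad 6\Tr_{W_1}h_{(0)}^2=\dim W_1-24.
\]
Subtracting and using \eqref{eight}, we find
\[
\dim T_1=6\Tr_{T_1}h_{(0)}^2=6\Tr_{V_1}h_{(0)}^2+48=\dim V_1+24.
\]
Hence $\Tr_{W_1}a=\dim V_1-\dim T_1=-24$. Since $h_{(0)}$ has the eigenvalue $2$ on $T_1$, the Lie algebra $W_1$ is not abelian.
\end{proof}

\begin{proof}[Proof of Theorem \ref{criterion}]
By Lemma \ref{trace} and Theorem \ref{recognition}, $(W,a)\cong(V_N,\theta)$ for some $N$ with roots. So $V_1=W_1^a\cong(V_N)_1^\theta$, and Proposition \ref{reverse} gives $V\cong\tilde W(a)\cong\tilde V_N(\theta)$.
\end{proof}

It remains to find $h$.

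\begin{lemma}\label{choice}
If $V_1$ has one of the types in Theorem \ref{main}, then it contains an element $h$ satisfying {\rm(i)--(iii)}.
\end{lemma}

\begin{proof}
The first simple ideal $\fs$ listed in each type is one of the following: $\fso_3$ at level $4$ (type $A_{1,4}$), $\fso_m$ with $m\geq5$ at level $2$ (types $B_{n,2}$, $A_{3,2}$ and $D_{n,2}$), or $\fsp_8$ at level $1$ (type $C_{4,1}$). The normalized Killing form of $\fs$ is respectively $\frac14$, $\frac12$ or $1$ times the trace form of the natural module. So in every case $\la x|y\ra=\operatorname{tr}(xy)$ on $\fs$.

Let $\epsilon_1,\ldots,\epsilon_r$ be the usual coordinates on a Cartan subalgebra of $\fs$, and define $h$ in this subalgebra by
\[
(\epsilon_1(h),\ldots,\epsilon_r(h))=
\begin{cases}
(1,0,\ldots,0)&\text{if }\fs=\fso_m,\\
(\frac12,\frac12,\frac12,\frac12)&\text{if }\fs=\fsp_8.
\end{cases}
\]
Then $\operatorname{tr}(h^2)=2$, which is (iii). The roots of $\fs$ are among $\pm\epsilon_i\pm\epsilon_j$ $(i\neq j)$ and $\pm\epsilon_i$ for $\fso_m$, and are $\pm\epsilon_i\pm\epsilon_j$ and $\pm2\epsilon_i$ for $\fsp_8$. Their values on $h$ lie in $\{0,\pm1\}$. Since $h$ commutes with the other simple ideals of $V_1$, (ii) holds.

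Each $V_n$ is a finite-dimensional $\fs$-module, so it is a direct sum of weight spaces with integral weights. Such weights have coordinates in $\frac12\Z$ for $\fso_m$, and in $\Z$ for $\fsp_8$. This gives (i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{choice} and Theorem \ref{criterion}, we have $V\cong\tilde V_N(\theta)$ and $V'\cong\tilde V_{N'}(\theta)$ for Niemeier lattices $N$ and $N'$ with roots, and
\[
(V_N)_1^\theta\cong V_1\cong V'_1\cong(V_{N'})_1^\theta .
\]
The thirteen Lie algebras have dimension at most $\dim B_{12}=300$. So $N\cong N'$ by Lemma \ref{lattice}, and therefore $V\cong V'$.
\end{proof}

\begin{remark}
Lemma \ref{choice} and its proof also hold with $\fs=\fso_4$ of type $A_{1,2}^2$. The same argument therefore gives the known uniqueness for $V_1$ of type $A_{1,2}^{16}$, without the theory of framed VOAs.
\end{remark}

\end{document}
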